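\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\as}{\mathrm{a.s.}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Strong approximations by Gaussian completion]{Strong approximations for dependent random fields by Gaussian completion}
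\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bonnerjee--Karmakar strong approximation theorem for stationary functions of i.i.d.\ innovations on $\Z^d$, $d\ge2$. Under their moment and dependence conditions, one i.i.d.\ Gaussian field approximates all rectangular partial sums in a cube of side $n$ with error $O_{\as}(n^{\max\{d/p,(d-1)/2\}}(\log n)^{d+1})$. This lowers the original power of the logarithm, and the long-run variance is allowed to vanish. The proof generates each innovation by its own Brownian motion, replaces the field by orthogonal stochastic integrals, and makes their sums exactly Gaussian by adding a small amount of noise. Its only external inputs are textbook facts on stochastic integrals and on extensions of probability spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the almost sure approximation of a dependent random field by Gaussian white noise. Let $(X_i)_{i\in\Z^d}$, $d\ge2$, be a centered stationary function of i.i.d.\ innovations with $p>2$ moments, and let $S_X(m)$ be its sum over the rectangle with corners $(1,\ldots,1)$ and $m$. Assuming polynomial decay of dependence, \citet{BK} recently constructed an i.i.d.\ standard Gaussian field $(Y_i)$ for which
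\[
\max_{m\le n}|S_X(m)-\sigma_\infty S_Y(m)|
=O_{\as}\big(n^{\max\{d/p,(d-1)/2\}}\,\mathrm{polylog}(n)\big),
\]
where $\sigma_\infty^2$ is the long-run variance. We give a simpler proof of their theorem, with a smaller logarithmic factor. For $d=1$, results of this kind go back to \citet{Strassen} and \citet{KMT}; see \citet{Wu07} and \citet{BLW} for functions of i.i.d.\ sequences.

In higher dimensions, independent arrays were treated by \citet{Rio93,Rio97}, mixing fields by \citet{BM}, and associated fields by \citet{Balan}. For the class considered here, \citet{EVW} obtained moment bounds and central limit theorems. The argument of \citet{BK} is the only proof of the displayed rate that we know. It first replaces the field by independent surrogate blocks, using a maximal inequality of \citet{Moricz} on boundary layers. It then reveals the innovations one binary digit at a time, truncates the resulting martingale, and applies the third-order Yurinskii coupling of \citet{CMU} together with a matrix Bernstein inequality. A spectral argument converts the Gaussian blocks into white noise, and the couplings are finally glued together.

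Our proof of Theorem~\ref{thm:main} uses none of these steps. We generate the innovations by independent Brownian motions, all running over the time interval $[0,1]$. It\^o's representation then gives a martingale approximation that requires no ordering of $\Z^d$. Its terms are uncorrelated, have variance $\sigma_\infty^2$, and are driven by different Brownian motions, so it does the work of both the surrogate blocks and the spectral comparison. The Yurinskii coupling is replaced by an identity: if a continuous martingale has quadratic variation $V$ below a deterministic matrix $\Gamma$, then adding conditionally Gaussian noise of covariance $\Gamma-V$ to its terminal value gives \emph{exactly} the law $N(0,\Gamma)$. It remains to show that $V$ is close to its mean. The Hilbert--Schmidt norm suffices for this, so an elementary moment bound replaces matrix concentration.

The ingredients have precedents. From \citet{BK} we keep the dyadic shells, the use of multiscale coordinates, and the treatment of the quadratic variation by telescoping over dyadic radii and coloring the lattice (their Lemma~C.5). Our Brownian martingale is a continuous counterpart of their bitwise one. Martingale approximation is due to \citet{Gordin}, and the norm $\|\cdot\|_*$ below is modeled on the condition of \citet{Hannan}. Stopping a martingale and supplying the missing covariance by Gaussian noise is a device used by \citet{BO} and \citet{CMU} in discrete time, where it is followed by a Lindeberg argument. Brownian embeddings were used for high-dimensional couplings by \citet{EMZ}. Closest to our use of them is \citet{BG}, who run one Brownian motion for each of many independent rank-one summands and deduce an $\ell^\infty$ coupling from concentration of the quadratic variation. The dyadic factorization of rectangles in \S\ref{ssc:agg} is standard in discrepancy theory; see \citet{Nikolov}. No result of these papers is assumed in the proof.

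\subsection{Organization of the paper}
The assumptions and the theorem are in Section~\ref{sec:main}. Section~\ref{sec:proof} deduces the theorem from three intermediate results, which are proved in Appendices~\ref{app:gordin}--\ref{app:completion}. Appendix~\ref{app:aux} records the standard facts that we use.

\subsection{Notation}
Let $[n]=\{1,\ldots,n\}$. For $m\in\N^d$, put $[1,m]=\prod_j[m_j]$ and $S_X(m)=\sum_{i\in[1,m]}X_i$, and similarly for other fields. The relation $m\le n$ means $m\in[n]^d$. A finite set $Q$ has $\#Q$ elements, and $|\cdot|_\infty$ is the maximum norm on $\Z^d$.

The symbol $|\cdot|$ stands for the Euclidean norm of a vector, the Hilbert--Schmidt norm of a matrix, or the norm $(\int_0^1|u(t)|^2\dd t)^{1/2}$ of a function $u:[0,1]\to\R^J$. In each case $\|Z\|_q=(\E|Z|^q)^{1/q}$. For symmetric matrices, $T\preceq T'$ means that $T'-T$ is positive semidefinite. Note that $|T|\le b$ implies $-bI\preceq T\preceq bI$.

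Constants implied by $\lesssim$ depend only on $d$, $p$, $A$ and the fields under consideration. The constant in $O_{\as}$ may be random.

\section{Strong approximation and optimality}\label{sec:main}

Let $(\eta_h)_{h\in\Z^d}$ be i.i.d.\ real random variables, let $g$ be measurable, and suppose that
\begin{equation}\label{eq:field}
X_i=g\big((\eta_{i-j})_{j\in\Z^d}\big),\qquad i\in\Z^d,
\end{equation}
is centered. For a function $Z$ of the innovations, $Z^\star$ is its value after $\eta_0$ has been replaced by an independent copy. Dependence is measured, as in \citet{Wu05} and \citet{EVW}, by
\[
\Delta_p=\sum_{i\in\Z^d}\|X_i-X_i^\star\|_p .
\]

\subsection{Local approximations and assumptions}
The decay condition is imposed on the part of the field that is not explained by nearby innovations. For $s\in\N$, set
\[
X_i^{[s]}=\E\big[X_i\mid \eta_h:\ |h-i|_\infty\le s\big],\qquad
\Delta_p^{[s]}=\sum_{i\in\Z^d}\big\|(X_i-X_i^{[s]})-(X_i-X_i^{[s]})^\star\big\|_p .
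\]

\subsection{Main theorem}
\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p>2$, and let the centered field \eqref{eq:field} satisfy $\|X_0\|_p<\infty$ and $\Delta_p<\infty$. Suppose that, for some $A>\min\{d(1-2/p),1\}$,
\begin{equation}\label{eq:decay}
\Delta_p^{[s]}\lesssim(1+s)^{-A},\qquad s\ge1 .
\end{equation}
Then $\sigma_\infty^2=\sum_h\Cov(X_0,X_h)$ converges absolutely and is nonnegative. Moreover, an extension of the probability space carries independent $N(0,1)$ variables $(Y_i)_{i\in\Z^d}$ such that
\begin{equation}\label{eq:rate}
\max_{m\le n}|S_X(m)-\sigma_\infty S_Y(m)|
=O_{\as}\big(n^{\max\{d/p,(d-1)/2\}}(\log n)^{d+1}\big).
\end{equation}
\end{theorem}

Theorem~2.1 of \citet{BK} has the same hypotheses together with $\sigma_\infty>0$. In place of $(\log n)^{d+1}$ it has the larger factor $(\log n)^{3d/2+5/2-1/p}(\log\log n)^{3/2+\varepsilon}$, for every $\varepsilon>0$. It therefore follows from Theorem~\ref{thm:main}.

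\subsection{Examples and optimality}
We recall two observations of \citet[\S\S2.3--2.4]{BK}, neither of which is needed later. First, for a linear field $X_i=\sum_ja_j\eta_{i-j}$ with centered innovations in $L^p$, condition \eqref{eq:decay} reads $\sum_{|j|_\infty>s}|a_j|\lesssim(1+s)^{-A}$. Second, the exponent $(d-1)/2$ cannot be lowered. Take standard Gaussian innovations and $X_i=\eta_i+a\eta_{i-e_1}$, with $0<a<1$ and $e_1=(1,0,\ldots,0)$. At $m=(1,n,\ldots,n)$, the Gaussian variables $S_X(m)$ and $\sigma_\infty S_Y(m)$ have variances $(1+a^2)n^{d-1}$ and $(1+a)^2n^{d-1}$. Hence no coupling makes their difference $o_{\IP}(n^{(d-1)/2})$. We make no claim that the power of the logarithm in \eqref{eq:rate} is optimal.

\section{Proof of the main theorem}\label{sec:proof}

The argument has five steps.
\begin{itemize}
\item \textbf{Brownian representation} (\S\ref{ssc:brownian}): every random variable of interest is written as a sum of stochastic integrals, one for each site.
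\item \textbf{Martingale approximation} (\S\ref{ssc:gordin}): $X$ is replaced by a field $D$ in which $D_h$ is an integral against the motion at $h$ alone.
\item \textbf{Concentration} (\S\ref{ssc:qv}): quadratic variations of vector-valued sums are close to their means.
\item \textbf{Gaussian completion} (\S\ref{ssc:completion}): $D$ is coupled with white noise, on all dyadic shells at once.
\item \textbf{Aggregation} (\S\ref{ssc:agg}): these results are applied to sums over dyadic boxes.
\end{itemize}
The hypotheses of Theorem~\ref{thm:main} are in force from now on. Put
\[
\beta=\max\{d/p,(d-1)/2\},\qquad q=d/\beta,\qquad r=q/2,\qquad \theta=d-2\beta .
\]
Since $q=\min\{p,2d/(d-1)\}$ and $d\ge2$, we have
\begin{equation}\label{eq:exponents}
2<q\le p,\qquad 1<r\le2,\qquad \theta=d(1-1/r)=\min\{d(1-2/p),1\}<A .
\end{equation}

\subsection{Brownian representation}\label{ssc:brownian}
Choose a Borel function $\varphi$ that maps the law $N(0,1)$ to the law of $\eta_0$. By Lemma~\ref{lem:extension}, after extending the probability space we have $\eta_h=\varphi(B^h_1)$, where $B=(B^h)_{h\in\Z^d}$ is a family of independent standard Brownian motions on $[0,1]$. We use the usual augmentation of the filtration generated by all of them.

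By Lemma~\ref{lem:ito}(a), each centered square-integrable function $F$ of $B$, with values in $\R^J$, has unique predictable integrands $\partial_hF$ such that
\[
F=\sum_{h\in\Z^d}P_hF,\qquad P_hF=\int_0^1\partial_hF(t)\dd B^h_t .
\]
The terms $P_hF$ and $P_{h'}G$ are uncorrelated for $h\ne h'$, and $\|P_hF\|_2=\|\partial_hF\|_2$. The quadratic variation of $F$ is the random matrix
\[
\qv{F}_t=\sum_h\int_0^t\partial_hF(t')\,\partial_hF(t')^\top\dd t',\qquad \qv F=\qv F_1 ,
\]
and $\E\qv F=\Cov(F)$. Lemma~\ref{lem:ito}(a) also gives the following \emph{locality} property. If $F$ is a function of $(B^j)_{j\in\Lambda}$, then so are $\partial_hF$ and $P_hF$, and both vanish for $h\notin\Lambda$.

By a \emph{stationary field} we mean the family $\xi=(\xi_i)_{i\in\Z^d}$ of lattice translates of one real, centered, square-integrable function of $B$. For such a field $\|\partial_h\xi_{h+j}\|_q$ does not depend on $h$, and we set
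\[
\|\xi\|_*=\sum_{j\in\Z^d}\|\partial_0\xi_j\|_q .
\]
Call $\xi$ \emph{admissible} if $\|\xi\|_*<\infty$ and there are stationary fields $\xi^{[s]}$, $s\in\N$, such that
\begin{equation}\label{eq:admissible}
\xi^{[s]}_i\text{ is a function of }(B^h)_{|h-i|_\infty\le2s},\qquad \|\xi-\xi^{[s]}\|_*\lesssim s^{-A}.
\end{equation}

\subsection{Martingale approximation}\label{ssc:gordin}
We collect at the site $h$ everything that $B^h$ contributes to the field:
\[
D_h=\sum_{j\in\Z^d}P_hX_{h+j}.
\]
In the difference $S_X(m)-S_D(m)$, only contributions that cross the boundary of $[1,m]$ survive. This is the source of the exponent $(d-1)/2$.

\begin{proposition}\label{prop:gordin}
The series defining $D_h$ converges in $L^2$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fields $D$ and $X-D$ are admissible.
\item $D_h=P_hD_h$ and $\Var(D_h)=\sum_i\Cov(X_0,X_i)=\sigma_\infty^2$, the series being absolutely convergent.
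\item $\Var(S_X(m)-S_D(m))\lesssim n^{2\beta}$, uniformly over $m\le n$.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:gordin}.

\subsection{Concentration of the quadratic variation}\label{ssc:qv}
The next estimate will be applied to both $D$ and $X-D$. It is proved in Appendix~\ref{app:qv}.

\begin{theorem}\label{thm:qv}
Let $\xi$ be admissible, let $Q\subset\Z^d$ be finite, and let $v_i\in\R^J$ satisfy $|v_i|^2\le L$ for $i\in Q$. Then $F=\sum_{i\in Q}v_i\xi_i$ satisfies
\[
\|\qv F-\Cov(F)\|_r\lesssim L\,(\#Q)^{1/r},
\]
with a constant that does not depend on $Q$, $J$, $L$ or $(v_i)$.
\end{theorem}

\subsection{Gaussian completion}\label{ssc:completion}
The next result, proved in Appendix~\ref{app:completion}, turns such an estimate into a coupling. It uses only part (b) of Proposition~\ref{prop:gordin}.

\begin{theorem}\label{thm:completion}
Let $Q_0,Q_1,\ldots$ be disjoint finite subsets of $\Z^d$. For each $k$, fix $b_k>0$ and vectors $v_{k,i}\in\R^{J_k}$, $i\in Q_k$, and put
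\[
M_k=\sum_{i\in Q_k}v_{k,i}D_i,\qquad E_k=\big\{|\qv{M_k}-\Cov(M_k)|\le b_k\big\}.
\]
On an extension of the probability space there are independent $N(0,1)$ variables $(Y_i)_{i\in\Z^d}$ such that, for all $k\ge0$, $c\in\R^{J_k}$ and $x>0$,
\[
\IP\Big(E_k\cap\Big\{\Big|\sum_{i\in Q_k}c^\top v_{k,i}\,(D_i-\sigma_\infty Y_i)\Big|>3x|c|\sqrt{b_k}\Big\}\Big)\le4e^{-x^2/2}.
\]
\end{theorem}

\subsection{Aggregation}\label{ssc:agg}
For $k\ge0$, let $\Lambda_k=[2^k]^d$ and $Q_k=\Lambda_k\setminus\Lambda_{k-1}$, with $\Lambda_{-1}=\emptyset$. Put
\[
L_k=(k+1)^d,\qquad b_k=(k+1)L_k2^{2k\beta}.
\]

\subsubsection*{Step 1: dyadic coordinates}
The dyadic intervals of $[2^k]$ are the sets $\{(a-1)2^j+1,\ldots,a2^j\}$ that it contains, where $a\ge1$ and $0\le j\le k$. Each point of $[2^k]$ lies in exactly $k+1$ of them. By binary expansion, each initial segment of $[2^k]$ is a disjoint union of at most $k+1$ of them.

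Let $\mathcal R_k$ be the family of products of $d$ dyadic intervals, and put $v_{k,i}=(\ind\{i\in R\})_{R\in\mathcal R_k}$. For $m\in\Lambda_k$, the rectangle $[1,m]$ is a disjoint union of at most $L_k$ members of $\mathcal R_k$. Let $c_{k,m}\in\{0,1\}^{\mathcal R_k}$ mark these members. Then
\begin{equation}\label{eq:factor}
c_{k,m}^\top v_{k,i}=\ind\{i\in[1,m]\},\qquad |v_{k,i}|^2=L_k,\qquad |c_{k,m}|^2\le L_k,\qquad i,m\in\Lambda_k .
\end{equation}
Let $(Y_i)$ be the field given by Theorem~\ref{thm:completion} for these $Q_k$, $v_{k,i}$ and $b_k$.

\subsubsection*{Step 2: the error at one scale}
Along with $M_k$ and $E_k$, consider
\[
N_k=\sum_{i\in\Lambda_k}v_{k,i}(X_i-D_i),\qquad E_k'=\big\{|\qv{N_k}-\Cov(N_k)|\le b_k\big\}.
\]
We have $(\#Q_k)^{1/r}\le(\#\Lambda_k)^{1/r}=2^{2k\beta}$. Hence Proposition~\ref{prop:gordin}(a), Theorem~\ref{thm:qv} and Markov's inequality give
\begin{equation}\label{eq:bad}
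\IP(E_k^c)+\IP\big((E_k')^c\big)\lesssim(k+1)^{-r}.
\end{equation}
The two errors to be bounded are
\[
U_k=\max_{m\in\Lambda_k}\Big|\sum_{i\in Q_k\cap[1,m]}(D_i-\sigma_\infty Y_i)\Big|,\qquad
U_k'=\max_{m\in\Lambda_k}|S_X(m)-S_D(m)| .
\]
By \eqref{eq:factor}, $S_X(m)-S_D(m)=c_{k,m}^\top N_k$. On $E_k'$, Proposition~\ref{prop:gordin}(c) therefore yields
\[
\qv{c_{k,m}^\top N_k}=c_{k,m}^\top\qv{N_k}c_{k,m}\le\Var(S_X(m)-S_D(m))+L_kb_k\le\kappa^2L_kb_k ,
\]
for a constant $\kappa\ge3$ independent of $k$ and $m$. Set
\[
x_k=\sqrt{2d(k+1)},\qquad e_k=\kappa x_k\sqrt{L_kb_k}=\kappa\sqrt{2d}\;2^{k\beta}(k+1)^{d+1}.
\]
For each of the $2^{kd}$ points $m\in\Lambda_k$, apply Theorem~\ref{thm:completion} with $c=c_{k,m}$, and Lemma~\ref{lem:ito}(c) with $F=c_{k,m}^\top N_k$, taking $x=x_k$ in both. With \eqref{eq:bad}, a union bound gives
\[
\IP\big(\max\{U_k,U_k'\}>e_k\big)\lesssim(k+1)^{-r}+2^{kd}e^{-d(k+1)} .
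\]
The right side is summable because $r>1$. By the Borel--Cantelli lemma, $U_k+U_k'=O_{\as}(e_k)$.

\subsubsection*{Step 3: summing over scales}
Let $K=\lceil\log_2n\rceil$ and $m\le n$. The rectangle $[1,m]$ is covered by $Q_0,\ldots,Q_K$. Its intersection with $Q_k$ does not change if each coordinate $m_j$ is replaced by $\min\{m_j,2^k\}$. Consequently,
\[
\max_{m\le n}|S_X(m)-\sigma_\infty S_Y(m)|\le U_K'+\sum_{k=0}^KU_k=O_{\as}\big(2^{K\beta}(K+1)^{d+1}\big).
\]
Since $2^K<2n$, this is \eqref{eq:rate}. \qed

\section*{AI usage statement}
The proof and the text of this paper were produced by the AI model Claude.

\appendix

\section*{Organization of the appendix}
Appendices~\ref{app:gordin}, \ref{app:qv} and~\ref{app:completion} prove the three results stated in Section~\ref{sec:proof}, and can be read in any order. The standard lemmas on which they rely are in Appendix~\ref{app:aux}.

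\section{Proof of Proposition~\ref{prop:gordin}}\label{app:gordin}

\subsection{Admissibility}
Let $\zeta$ be either $X$ or $X-X^{[s]}$, and put $\bar\zeta_j=\E[\zeta_j\mid\eta_h:h\ne0]$. Locality gives $\partial_0\bar\zeta_j=0$, so $|\partial_0\zeta_j|^2\le\qv{\zeta_j-\bar\zeta_j}$. Also, $\zeta_j-\bar\zeta_j$ is the conditional expectation of $\zeta_j-\zeta_j^\star$ given all the $\eta_h$. By Lemma~\ref{lem:ito}(b), Jensen's inequality and $q\le p$,
\[
\|\partial_0\zeta_j\|_q\le C_q\|\zeta_j-\bar\zeta_j\|_q\le C_q\|\zeta_j-\zeta_j^\star\|_p .
\]
Summing over $j$ and using \eqref{eq:decay}, we get
\begin{equation}\label{eq:X-admissible}
\|X\|_*\le C_q\Delta_p<\infty,\qquad \|X-X^{[s]}\|_*\le C_q\Delta_p^{[s]}\lesssim s^{-A}.
\end{equation}
Thus $X$ is admissible.

For any stationary field $\zeta$ with $\|\zeta\|_*<\infty$, the series $(\mathcal D\zeta)_h=\sum_jP_h\zeta_{h+j}$ converges absolutely in $L^2$ and defines a stationary field. The integrand of $(\mathcal D\zeta)_h$ is $\sum_j\partial_h\zeta_{h+j}$ at the site $h$, and zero at all other sites. Hence $\|\mathcal D\zeta\|_*\le\|\zeta\|_*$.

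Now $D=\mathcal DX$, and we take $D^{[s]}=\mathcal DX^{[s]}$. By locality, $D^{[s]}_h=\sum_{|j|_\infty\le s}P_hX^{[s]}_{h+j}$ involves only the motions within distance $2s$ of $h$. Moreover, $\|D-D^{[s]}\|_*\le\|X-X^{[s]}\|_*\lesssim s^{-A}$. So $D$ is admissible, and so is $X-D$, with approximants $X^{[s]}-D^{[s]}$. This proves (a).

\subsection{The variance}
We have just seen that $D_h=P_hD_h$. Put $w_j=\|P_0X_j\|_2\le\|\partial_0X_j\|_q$, so that $\sum_jw_j<\infty$. By orthogonality and stationarity,
\[
\sum_i\Cov(X_0,X_i)=\sum_{i,h}\E[P_hX_0\cdot P_hX_i]=\sum_{i,h}\E[P_0X_{-h}\cdot P_0X_{i-h}]=\E D_0^2 .
\]
The sums converge absolutely, being dominated by $(\sum_jw_j)^2$. This proves (b).

\subsection{The boundary term}
Let $R=[1,m]$ with $m\le n$. Expanding $X_i=\sum_hP_hX_i$ and writing $i=h+j$, we find
\[
S_X(m)-S_D(m)=\sum_j\sum_h\big(\ind_R(h+j)-\ind_R(h)\big)P_hX_{h+j}.
\]
For fixed $j$, the terms of the inner sum are orthogonal, and each has $L^2$ norm $0$ or $w_j$. Since $0<\theta\le1$, the number of $h$ with $\ind_R(h+j)\ne\ind_R(h)$ is at most
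\[
2\min\{n^d,\ d\,|j|_\infty n^{d-1}\}\le2d\,n^d(|j|_\infty/n)^\theta=2d\,n^{2\beta}|j|_\infty^\theta .
\]
Therefore
\[
\|S_X(m)-S_D(m)\|_2\le\sqrt{2d}\;n^\beta\sum_j|j|_\infty^{\theta/2}w_j .
\]
Locality gives $\partial_0X_j^{[s]}=0$ for $|j|_\infty>s$, so $\sum_{|j|_\infty>s}w_j\lesssim s^{-A}$ by \eqref{eq:X-admissible}. The sites with $2^\ell<|j|_\infty\le2^{\ell+1}$ thus contribute $O(2^{\ell(\theta/2-A)})$ to the last series. As $A>\theta$, it converges, which proves (c). \qed

\section{Proof of Theorem~\ref{thm:qv}}\label{app:qv}

Put $v_i=0$ for $i\notin Q$. For a stationary field $\zeta$, the vector $G=\sum_iv_i\zeta_i$ has integrands $\partial_hG=\sum_jv_{h+j}\,\partial_h\zeta_{h+j}$. Minkowski's inequality in the pair $(h,\omega)$ gives
\begin{equation}\label{eq:minkowski}
\Big(\sum_h\|\partial_hG\|_q^q\Big)^{1/q}\le\sum_j\Big(\sum_h|v_{h+j}|^q\Big)^{1/q}\|\partial_0\zeta_j\|_q\le L^{1/2}(\#Q)^{1/q}\|\zeta\|_* .
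\end{equation}

\subsection{Telescoping}
Let $F_\ell=\sum_iv_i\xi_i^{[2^\ell]}$ for $\ell\ge0$, and let $F_{-1}=0$. Then $\qv{F_\ell}-\qv{F_{\ell-1}}=\sum_hT_{\ell,h}$, where
\[
T_{\ell,h}=\int_0^1\big(\partial_hF_\ell\,\partial_hF_\ell^\top-\partial_hF_{\ell-1}\,\partial_hF_{\ell-1}^\top\big)\dd t .
\]
For vectors $x$ and $y$ we have $|xx^\top-yy^\top|\le|x-y|(|x|+|y|)$. The Cauchy--Schwarz inequality in $t$ then gives
\[
|T_{\ell,h}|\le|\partial_h(F_\ell-F_{\ell-1})|\,\big(|\partial_hF_\ell|+|\partial_hF_{\ell-1}|\big).
\]
By \eqref{eq:admissible}, the field defining $F_\ell-F_{\ell-1}$ has norm $\|\cdot\|_*\lesssim2^{-\ell A}$, and those defining $F_\ell$ and $F_{\ell-1}$ have norm $\|\cdot\|_*\lesssim1$. Since $q=2r$, the Cauchy--Schwarz inequality in $(h,\omega)$ and \eqref{eq:minkowski} show that
\begin{equation}\label{eq:T}
\Big(\sum_h\|T_{\ell,h}\|_r^r\Big)^{1/r}\lesssim2^{-\ell A}L\,(\#Q)^{1/r}.
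\end{equation}

\subsection{Coloring}
By locality, $\partial_h\xi_i^{[2^\ell]}$ vanishes unless $|i-h|_\infty\le2^{\ell+1}$, and it involves only motions within distance $2^{\ell+1}$ of $i$. So $T_{\ell,h}$ is a function of $(B^j)_{|j-h|_\infty\le2^{\ell+2}}$, and it vanishes for all but finitely many $h$.

Split $\Z^d$ into its $\chi=(2^{\ell+3}+1)^d$ residue classes $\mathcal C$ modulo $2^{\ell+3}+1$. Within one class, the $T_{\ell,h}$ involve disjoint sets of motions and are therefore independent. Lemma~\ref{lem:vbe} in each class, H\"older's inequality over the classes, and \eqref{eq:T} give
\begin{align*}
\Big\|\sum_h(T_{\ell,h}-\E T_{\ell,h})\Big\|_r
&\le2\sum_{\mathcal C}\Big(\sum_{h\in\mathcal C}\|T_{\ell,h}\|_r^r\Big)^{1/r}
\le2\chi^{1-1/r}\Big(\sum_h\|T_{\ell,h}\|_r^r\Big)^{1/r}\\
&\lesssim2^{\ell(\theta-A)}L\,(\#Q)^{1/r},
\end{align*}
where we used $d(1-1/r)=\theta$. As $A>\theta$, these bounds are summable in $\ell$. Hence
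\[
\sup_\ell\|\qv{F_\ell}-\E\qv{F_\ell}\|_r\lesssim L\,(\#Q)^{1/r}.
\]
Finally, $\|\zeta_0\|_2\le\|\zeta\|_*$ for every stationary field, so $F_\ell\to F$ in $L^2$. By It\^o's isometry, $\qv{F_\ell}\to\qv F$ in $L^1$. Fatou's lemma along an almost surely convergent subsequence finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:completion}}\label{app:completion}

By Proposition~\ref{prop:gordin}(b), $\partial_hM_k=0$ for $h\notin Q_k$, and
\[
\Gamma_k:=\Cov(M_k)+b_kI=\sigma_\infty^2\sum_{i\in Q_k}v_{k,i}v_{k,i}^\top+b_kI .
\]

\subsection{Stopping and completing}
Let $\tau_k=\inf\{t:\qv{M_k}_t\not\preceq\Gamma_k\}\wedge1$, a stopping time, and put
\[
\widehat M_k=\sum_{h\in Q_k}\int_0^{\tau_k}\partial_hM_k(t)\dd B_t^h,\qquad V_k=\qv{\widehat M_k}=\qv{M_k}_{\tau_k}.
\]
The path $t\mapsto\qv{M_k}_t$ starts at zero, is continuous, and is nondecreasing for $\preceq$. So $V_k\preceq\Gamma_k$ always. On $E_k$ we have $\qv{M_k}\preceq\Gamma_k$, and hence $\tau_k=1$. It follows that
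\begin{equation}\label{eq:on-E}
\widehat M_k=M_k\quad\text{and}\quad0\preceq\Gamma_k-V_k\preceq2b_kI\qquad\text{on }E_k .
\end{equation}
Adjoin standard Gaussian vectors $W_k\in\R^{J_k}$, independent of each other and of $B$, and define
\[
Z_k=\widehat M_k+(\Gamma_k-V_k)^{1/2}W_k .
\]

We claim that the $Z_k$ are independent, with laws $N(0,\Gamma_k)$. Take $\lambda_k\in\R^{J_k}$, all but finitely many equal to zero, and let $F=\sum_k\lambda_k^\top\widehat M_k$. Different $k$ involve integrals against different Brownian motions, so $\qv F=\sum_k\lambda_k^\top V_k\lambda_k$. This is bounded by the constant $\gamma=\sum_k\lambda_k^\top\Gamma_k\lambda_k$. Integrating out the $W_k$ and then using Lemma~\ref{lem:ito}(d), we obtain
\[
\E\exp\Big(\iu\sum_k\lambda_k^\top Z_k\Big)=\E\exp\Big(\iu F-\frac{\gamma-\qv F}2\Big)=e^{-\gamma/2}.
\]
This proves the claim.

\subsection{Extracting the white noise}
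By the claim, $(Z_k)_{k\ge0}$ has the same law as the sequence
\begin{equation}\label{eq:split}
\sigma_\infty\sum_{i\in Q_k}v_{k,i}Y_i+\sqrt{b_k}\,W_k',\qquad k\ge0,
\end{equation}
where $(Y_i)_{i\in\Z^d}$ and the coordinates of all the $W'_k\in\R^{J_k}$ are independent $N(0,1)$ variables. By Lemma~\ref{lem:extension}, such $(Y_i)$ and $(W_k')$ can be realized on an extension so that $Z_k$ equals \eqref{eq:split} almost surely, for every $k$. Equate the two expressions for $Z_k$ and use \eqref{eq:on-E}. On $E_k$,
\[
\sum_{i\in Q_k}c^\top v_{k,i}(D_i-\sigma_\infty Y_i)=\sqrt{b_k}\,c^\top W_k'-c^\top(\Gamma_k-V_k)^{1/2}W_k .
\]
The first term on the right is centered Gaussian with variance $b_k|c|^2$. The event $E_k$ is determined by $B$. Conditionally on $B$, the second term is centered Gaussian, and on $E_k$ its variance is at most $2b_k|c|^2$. Apply the bound $\IP(|N(0,1)|>x)\le2e^{-x^2/2}$ to each term separately; no independence between the two is needed. Since $1+\sqrt2<3$, the theorem follows. \qed

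\section{Auxiliary results}\label{app:aux}

\begin{lemma}[{\citealp[Corollary~6.11]{Kallenberg}}]\label{lem:extension}
Let $f$ be a measurable map between standard Borel spaces, and let $Z$ and $\Xi$ be random elements such that $Z$ has the law of $f(\Xi)$. On an extension of the space carrying $Z$, there is $\Xi'$ with the law of $\Xi$ such that $Z=f(\Xi')$ almost surely.
\end{lemma}

\begin{lemma}\label{lem:ito}
Let $F$ be a centered square-integrable function of $B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a unique predictable family $(\partial_hF)_h$ with $\sum_h\|\partial_hF\|_2^2<\infty$ and $F=\sum_h\int_0^1\partial_hF\dd B^h$. It is linear in $F$, commutes with lattice translations, and has the locality property of \S\ref{ssc:brownian}.
\end{enumerate}
If $F$ is real-valued, then also:
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item $\|\qv F^{1/2}\|_q\le C_q\|F\|_q$;
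\item $\IP(|F|>x\sqrt v,\ \qv F\le v)\le2e^{-x^2/2}$ for all $x,v>0$;
\item $\E\exp(\iu F+\qv F/2)=1$ whenever $\qv F$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Lambda\subseteq\Z^d$, and consider the square-integrable families $(u_h)_{h\in\Lambda}$ that are predictable for the filtration of $(B^h)_{h\in\Lambda}$. The map $(u_h)\mapsto\sum_{h\in\Lambda}\int_0^1u_h\dd B^h$ is an isometry, so its range is closed. By It\^o's representation theorem \citep[\S V.3]{RY}, the range contains every centered $L^2$ function of finitely many of these motions. By density, it contains every centered $L^2$ function of $(B^h)_{h\in\Lambda}$. The case $\Lambda=\Z^d$ gives existence in (a), and the isometry gives uniqueness. Linearity and commutation with translations follow from uniqueness, and so does locality, on comparing a general $\Lambda$ with $\Z^d$.

The process $F(t)=\sum_h\int_0^t\partial_hF\dd B^h$ is a continuous martingale with quadratic variation $\qv F_t$. Part (b) is the Burkholder--Davis--Gundy inequality \citep[Theorem~IV.4.1]{RY} followed by Doob's inequality. By It\^o's formula, $\exp(\lambda F(t)-\lambda^2\qv F_t/2)$ is a local martingale for every complex $\lambda$. For $\lambda=\pm x/\sqrt v$ it is positive, so its mean is at most one, and Markov's inequality gives (c). For $\lambda=\iu$ and bounded $\qv F$ it is a bounded martingale, which gives (d).
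\end{proof}

The last lemma is a vector form of the inequality of \citet{vBE}.

\begin{lemma}\label{lem:vbe}
Let $1\le r\le2$, and let $(T_h)$ be finitely many independent random elements of a Euclidean space with $\|T_h\|_r<\infty$. Then
\[
\Big\|\sum_h(T_h-\E T_h)\Big\|_r\le2\Big(\sum_h\|T_h\|_r^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most $2\|\sum_h\varepsilon_hT_h\|_r$, where the $\varepsilon_h$ are independent random signs. Conditionally on $(T_h)$, the $r$th moment of $|\sum_h\varepsilon_hT_h|$ is at most $(\sum_h|T_h|^2)^{r/2}\le\sum_h|T_h|^r$.
\end{proof}

\end{document}
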